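\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\iW}{\widehat{\mathcal{W}}_r}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SQL}{\sqrt{\text{LASSO}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}

\title[The optimal out-of-sample bound for the $\SQL$]{The optimal out-of-sample bound for the $\SQL$ and related estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a linear predictor that minimizes the empirical $L^r$-norm of the residual plus a penalty $\delta\rho(\bb)$. Montiel Olea, Rush, Velez and Wiesel proved that this objective, suitably adjusted, bounds the out-of-sample prediction error of all linear predictors at once. They require $s>2r$ moments and a parameter $\delta$ of order $(d/n)^{1/(2r)}$, up to logarithms.

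We determine the smallest order of $\delta$ for which the bound holds. First, we show that $s>r$ moments suffice and that the exponent $1/(2r)$ can be replaced by $\min\{1/2,1/r-1/s\}$. The dimension enters through $\log d$ for the $\ell_1$ penalty, and the confidence level enters logarithmically even under heavy tails. One further logarithm appears when $s=\infty$ and $r\ge2$. Second, we prove lower bounds. For the $\ell_1$ and $\ell_2$ penalties they match the upper bound, up to a factor depending only on $r$ and $s$, for all $1\le r<s\le\infty$, all $n$ and $d$, and all confidence levels above $3/4$. The main tool is a local version of the contraction principle for Rademacher processes.
\end{abstract}

\section{Introduction}

The training error of a predictor tends to understate its error on new data, and a penalty is often introduced to compensate for this. It is natural to ask how large the penalty must be before the compensation can be trusted. We answer this question for linear predictors of an outcome $Y$ from covariates $\bX\in\R^d$, with coefficients that solve
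\begin{equation}\label{eq:pen}
\inf_{\bb\in\R^d}\ L_{\P_n}(\bb)+\delta\rho(\bb),\qquad\text{where}\quad L_\Q(\bb):=\E_\Q\big[|Y-\bX^\top\bb|^r\big]^{1/r}.
\end{equation}
Here $r\ge1$, $\rho:\R^d\to\R_+$ is a penalty, and $\P_n$ is the empirical distribution of $n$ i.i.d.\ draws from $\P$. For $r=2$ this family contains the $\SQL$ \cite{BCW} and its group and SLOPE versions \cite{BLS,SvdG}.

Montiel Olea, Rush, Velez and Wiesel \cite{MRVW} introduced the $\rho$-max-sliced Wasserstein metric
\[
\iW(\P,\Q):=\sup_{\bb\in\R^d}\frac{\mathcal W_r(\P_{\bb},\Q_{\bb})}{\sigma+\rho(\bb)},
\]
where $\sigma>0$ is fixed, $\P_{\bb}$ is the law of $Y-\bX^\top\bb$ under $\P$, and $\mathcal W_r$ is the Wasserstein distance on the line. Their main result \cite[Theorem 6]{MRVW} is that, with probability at least $1-\alpha$,
\begin{equation}\label{eq:oos}
L_\Q(\bb)\le L_{\P_n}(\bb)+\big(\delta+\iW(\P,\Q)\big)\big(\sigma+\rho(\bb)\big)\qquad\text{for all $\bb$ and $\Q$}.
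\end{equation}
It holds if a norm of $(\bX,Y)$ has a moment of order $s>2r$ and if, for a fixed value of that moment,
\begin{equation}\label{eq:old}
\delta\gtrsim(\log n)^{1/s}\Big(\frac{d+\log(1/\alpha)}{\alpha\,n}\Big)^{1/(2r)}.
\end{equation}
For the $\SQL$ this is roughly $(d/n)^{1/4}$. The simulations in \cite{MRVW} show that a parameter of order $n^{-1/4}$ can set every coefficient to zero, even with ten covariates and two thousand observations.

Our main result (Theorem \ref{thm:main}) is that \eqref{eq:oos} holds for every $s>r$ with
\begin{equation}\label{eq:new}
\delta\asymp M\Big(\frac{\kappa\Lambda+\log(1/\alpha)}{n}\Big)^{\theta},\qquad \theta:=\min\Big\{\frac12,\ \frac1r-\frac1s\Big\}.
\end{equation}
Here $M$ is the $L^s$-norm of the data and $\kappa$ measures the complexity of the penalty. The factor $\Lambda$ is
\begin{equation}\label{eq:Lambda}
\Lambda:=\begin{cases}\log\big(e+\min\{d,n/\kappa\}\big)&\text{if $s=\infty$ and $r\ge2$},\\ 1&\text{otherwise.}\end{cases}
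\end{equation}
We also show that \eqref{eq:new} cannot be improved (Theorem \ref{thm:lower}).

\subsection{Main Contributions}

\subsubsection{The upper bound}
One can take $\kappa\asymp\log(2d)$ for the $\ell_1$ penalty and $\kappa\asymp\log(2G)$ for the group penalty with $G$ groups. For the $\ell_2$ and SLOPE penalties $\kappa$ is an absolute constant, and $\kappa\le d$ for every penalty allowed in \cite{MRVW}. In particular, for the $\SQL$ with $2<s<\infty$, condition \eqref{eq:old} becomes
\[
\delta\gtrsim M\Big(\frac{\log(2d/\alpha)}{n}\Big)^{1/2-1/s}.
\]
We assume no sparsity, no regression model, no small-ball condition and no equivalence of moments.

The argument in \cite{MRVW} chooses $\delta$ so that the $\iW$-ball of radius $\delta$ around $\P_n$ contains $\P$. No such argument can beat $n^{-1/(2r)}$ (Remark \ref{rem:ball}). We compare $L_\P$ and $L_{\P_n}$ directly.

\subsubsection{Optimality}
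For the $\ell_1$ and $\ell_2$ penalties, \eqref{eq:new} is the smallest valid order for all $1\le r<s\le\infty$, all $n$ and $d$, and all $\alpha<1/4$. Thus the factor $\Lambda$ is necessary where it appears. No logarithm is needed elsewhere, not even on the curve $1/r-1/s=1/2$ where the two exponents meet. The same conclusion holds for the square-root SLOPE, and for group penalties whenever $\Lambda=1$.

\subsubsection{A local contraction principle}
The usual contraction principle bounds a Rademacher average of $|\ip{v}{z_i}|^r$ using the largest slope of $|\cdot|^r$ that any $v$ can produce at the $i$th observation. Theorem \ref{thm:local} uses instead the slopes produced by a single $v$, at the price of an entropy term. All of our upper bounds for $r>1$ follow from it.

\subsection{Related Literature}
The bound \eqref{eq:oos} comes from the link between penalization and distributionally robust optimization \cite{BKM,MRVW}. Since \cite{MRVW}, the convergence of the max-sliced distance has been studied further by Han, Rush and Wiesel \cite{HRW} and by Boedihardjo \cite{Boe}. The latter obtains the sharp dimension-free rate $n^{-1/(2r)}$ on the Euclidean ball. Radii of order $n^{-1/2}$, up to logarithms, are available under Lipschitz-type conditions on the loss or under transport inequalities \cite{Gao,WLM,ZMW}. See \cite{SVR} for a recent discussion of the square loss and for in-sample bounds. For $r=1$ our upper bound uses only the classical contraction argument \cite{LT,KST}; the substance of the paper is $r>1$.

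For $r=2$, \eqref{eq:oos} with $\Q=\P$ is an ``optimistic rate''. For bounded data, Srebro, Sridharan and Tewari \cite{SST} give such a rate with $\log^3n$ in the place of $\Lambda$. Logarithm-free versions are known for Gaussian designs \cite{ZDKS}. Oliveira \cite{Oli} showed that lower tails of quadratic forms are light under an equivalence of fourth and second moments. For bounded data, $r=2$ and the $\ell_2$ penalty, our bound is a variant of Rudelson's inequality \cite{Rud}.

The case $r=2$, $s=\infty$, $\rho=\|\cdot\|_1$ is close to the restricted isometry problem \cite{RV,HR}; see \cite{DKM} for other exponents. The estimate of Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR} for general bounded designs has one logarithm more than ours. Burstein, Iosevich and Krause \cite{BIK} recently proved that $C_\varepsilon k\log(2k)\log(2ed/k)$ random rows of a Fourier or Hadamard matrix form a restricted isometry of order $k$ and distortion $\varepsilon$. We therefore claim no novelty for the number of logarithms in that case. They use entropic mirror descent, in which prediction mistakes are paid for by the decrease of a potential. The same idea, familiar from online learning, is behind our Lemma \ref{lem:key}. We combine it with the contraction principle to obtain additive bounds for general exponents, penalties and tails.

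We also use smooth approximations of norms in the spirit of \cite{JN}, Maurer's proof of the vector contraction inequality \cite{Mau}, and, for the lower bounds, the subspace construction of B{\l}asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR}.

\subsection{Outline}
Section \ref{sec:pen} defines $\kappa$. Sections \ref{sec:upper} and \ref{sec:lower} state the upper and lower bounds. Section \ref{sec:rec} discusses the choice of $\delta$. The proofs are in the appendices.

\subsection{Notation}
We write $\bZ=(\bX,Y)$, $z=(x,y)$ and $D=d+1$. The letters $C,c$ denote positive constants that depend at most on $r$ and $s$ and may change from line to line. The variables $\epsilon_i$ are independent uniform signs. We set $1/\infty=0$ and $0/0=0$. Finally,
\[
\V:=\{0\}\cup\Big\{\pm\frac{(\bb,-1)}{\sigma+\rho(\bb)}:\bb\in\R^d\Big\},\qquad N_\Q(v):=\E_\Q\big[|\ip{v}{\bZ}|^r\big]^{1/r}.
\]

\section{The complexity of a penalty}\label{sec:pen}

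Minkowski's inequality gives $L_\Q(\bb)\le L_\P(\bb)+\iW(\P,\Q)(\sigma+\rho(\bb))$. Hence \eqref{eq:oos} is equivalent to its special case $\Q=\P$, that is, to
\begin{equation}\label{eq:equiv}
N_\P(v)\le N_{\P_n}(v)+\delta\qquad\text{for all }v\in\V.
\end{equation}
We measure the data in a norm $\|\cdot\|_*$ on $\R^D$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
There are $\kappa\ge1$ and a differentiable $\Psi:\R^D\to\R$ such that, for all $v\in\V$ and $w,z\in\R^D$:
\begin{enumerate}
\item[(i)] $\ip{v}{z}\le\|z\|_*$;
\item[(ii)] $\ip{v}{w}\le\Psi(w)$, and $\Psi(0)\le\kappa$;
\item[(iii)] $\Psi(w+z)\le\Psi(w)+\ip{\nabla\Psi(w)}{z}+\frac12\|z\|_*^2$.
\end{enumerate}
\end{assumption}

Up to a rescaling of the norm, (i) is the condition imposed on $\rho$ in \cite{MRVW}. The other two conditions only serve to define $\kappa$, as part (a) below shows. Convexity of $\rho$ is not needed.

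\begin{prop}\label{prop:ex}
Assumption \ref{ass} holds in the following cases.
\begin{enumerate}
\item[(a)] Any $\rho$ and $\|\cdot\|_*$ that satisfy (i), with $\kappa=(d+1)/2$.
\item[(b)] The group penalty $\rho(\bb)=\sum_{g=1}^G\|\bb_g\|_2$ for a partition of the coordinates into $G$ groups, with $\|z\|_*=\max\{\|x_1\|_2,\dots,\|x_G\|_2,|y|/\sigma\}$ and $\kappa=2+2\log(G+1)$. The cases $G=d$ and $G=1$ are the $\ell_1$ and $\ell_2$ penalties.
\item[(c)] The SLOPE penalty $\rho(\bb)=\sum_j\lambda_j|\bb|_{(j)}$, where $|\bb|_{(1)}\ge|\bb|_{(2)}\ge\cdots$ and $\lambda_j=\sqrt{\log(ed/j)}$, with $\|z\|_*=\max\{\|x\|_\infty,|y|/\sigma\}$ and $\kappa=14$.
\end{enumerate}
\end{prop}

\section{Finite sample guarantees}\label{sec:upper}

Let $\mathcal P_s(M)$ be the set of distributions under which $\|\bZ\|_*$ has $L^s$-norm at most $M$.

\begin{thm}\label{thm:main}
Let $1\le r<s\le\infty$, $\P\in\mathcal P_s(M)$ and $\alpha\in(0,1)$. With $\theta$ and $\Lambda$ as in \eqref{eq:new} and \eqref{eq:Lambda}, set
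\begin{equation}\label{eq:delta}
\delta_n:=C_{r,s}\,M\min\Big\{1,\ \frac{\kappa\Lambda+\log(1/\alpha)}{n}\Big\}^{\theta},
\end{equation}
where $C_{r,s}$ is a sufficiently large constant depending only on $r$ and $s$. Then, with probability at least $1-\alpha$, the bound \eqref{eq:oos} holds with $\delta=\delta_n$. If $s=\infty$, then on the same event also $L_{\P_n}(\bb)\le L_\P(\bb)+\delta_n(\sigma+\rho(\bb))$ for all $\bb$.
\end{thm}

\begin{rem}\label{rem:ball}
Suppose $\rho(0)=0$, $\bX=0$, and $Y=\pm\sigma$ with equal probabilities. Then $\iW(\P_n,\P)=2|\P_n(Y=\sigma)-1/2|^{1/r}$, which has order $n^{-1/(2r)}$. For $r>1$ this is much larger than $\delta_n$. So \eqref{eq:oos} holds although the ball of radius $\delta_n$ around $\P_n$ typically misses $\P$.
\end{rem}

The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item[\textbf{Step 1.}] Discard the observations of very large norm. This can only lower the training error, which is why heavy tails do not affect the logarithmic dependence on $\alpha$.
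\item[\textbf{Step 2.}] Symmetrize, to reach a self-normalized Rademacher process.
\item[\textbf{Step 3.}] Bound this process with the following inequality.
\end{itemize}

\begin{thm}[Local contraction]\label{thm:local}
Let $r>1$ and $\emptyset\ne V\subseteq\V$. For $i=1,\dots,n$ let $z_i\in\R^D$ and $a_i,\nu_i>0$ with $\|z_i\|_*\le a_i$, and put $m_i(v):=a_i^2|\ip{v}{z_i}|^{2r-2}$. Then
\[
\E\sup_{v\in V}\Big|\sum_{i=1}^n\epsilon_i|\ip{v}{z_i}|^r\Big|\le C_r\sqrt{\kappa\,\mathcal E},\qquad
\mathcal E:=\sum_{i=1}^n\nu_i+\sup_{v\in V}\sum_{i=1}^nm_i(v)\log\Big(e+\frac{m_i(v)}{\nu_i}\Big).
\]
\end{thm}

The ordinary contraction principle corresponds to $\nu_i=\sup_{v\in V}m_i(v)$. The gain is that the supremum can stay outside the sum.

\section{Lower bounds}\label{sec:lower}

Let $\delta_n^*$ be the infimum of all $\delta$ such that, for every $\P\in\mathcal P_s(M)$, the bound \eqref{eq:oos} holds with probability at least $1-\alpha$. Theorem \ref{thm:main} says that $\delta_n^*\le\delta_n$.

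\begin{thm}\label{thm:lower}
Let $1\le r<s\le\infty$ and $0<\alpha<1/4$. Let $\rho$, $\|\cdot\|_*$ and $\kappa$ be as in Proposition \ref{prop:ex}(b) or (c). Then
\[
\delta_n^*\ge cM\min\Big\{1,\ \frac{\kappa+\log(1/\alpha)}{n}\Big\}^{\theta}.
\]
The same bound holds with $\kappa\Lambda$ in place of $\kappa$ for the $\ell_1$ and $\ell_2$ penalties, and for SLOPE with $r=2$. Consequently $c\,\delta_n\le\delta_n^*\le\delta_n$ in these three cases and whenever $\Lambda=1$.
\end{thm}

The first example in the proof also shows that $\delta_n^*\ge cM$ for all $n$ when $s=r$. So the condition $s>r$ cannot be dropped.

For bounded data with $r\ge2$, a gap of at most $C\Lambda^{1/r}$ remains for groups of intermediate size, and for SLOPE with $r>2$. We make no claim of optimality for other penalties.

\section{Selecting the regularization parameter}\label{sec:rec}

The choice \eqref{eq:delta} depends on $\P$ only through $M$. As in \cite{MRVW}, this dependence can be removed by normalization: in Proposition \ref{prop:ex}(b) and (c), if $\|(\bX,0)\|_*$ has $L^s$-norm at most one and $Y$ has $L^s$-norm at most $\sigma$, then $M=2$ is admissible. We have not tracked the constant $C_{r,s}$, so our results identify the order of $\delta$ and not a numerical value.

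With this choice, the estimator competes with every linear predictor.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, let $\widehat{\bb}$ solve \eqref{eq:pen} with $\delta=\delta_n$. For any fixed $\bb$ and $\alpha'>0$, with probability at least $1-\alpha-\alpha'$,
\[
L_\P(\widehat{\bb})\le L_\P(\bb)+\big(\delta_n+2Mn^{-\theta}/\alpha'\big)\big(\sigma+\rho(\bb)\big).
\]
If $s=\infty$, then $L_\P(\widehat{\bb})\le\inf_{\bb}\{L_\P(\bb)+2\delta_n(\sigma+\rho(\bb))\}$ with probability at least $1-\alpha$.
\end{corollary}

\appendix

\section{Proof of Results in the Main Text}

The lemmas are in Appendix \ref{app:aux}. Lemmas \ref{lem:con} and \ref{lem:key} give Theorem \ref{thm:local}. That theorem gives Lemma \ref{lem:fixed}, which with Lemma \ref{lem:one} gives Theorem \ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:ex}}
(a) By John's theorem there is a Euclidean norm with $|w|\le\|w\|_*\le\sqrt D|w|$. Take $\Psi(w)=(D+|w|^2)/2\ge\sqrt D|w|$.

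In (b) and (c), condition (i) follows from H\"older's inequality; in (c) we use $\lambda_j\ge1$. Say that a $C^2$ function has type $(L,S)$ if its directional derivatives satisfy $|\partial_zf|\le L\|z\|_*$ and $\partial_z^2f\le S\|z\|_*^2$. Type $(L,1)$ implies (iii). If $f_1,\dots,f_k$ have type $(L,S)$ and $b>0$, differentiation shows that $b^{-1}\log\sum_le^{bf_l}$ has type $(L,S+bL^2)$. This function dominates $\max_lf_l$.

(b) The functions $(4+\|x_g\|_2^2)^{1/2}$ and $(4+y^2/\sigma^2)^{1/2}$ have type $(1,1/2)$. Combine these $G+1$ functions with $b=1/2$. The result dominates $\|\cdot\|_*$ and equals $2+2\log(G+1)$ at zero.

(c) For integers $m\ge0$, the function $H_m(x)=4^{-m}\log(d^{-1}\sum_j\cosh(2^mx_j))$ is nonnegative, vanishes at zero and has type $(2^{-m},1)$. If $2^m\le\lambda_k<2^{m+1}$, then
\[
2^m|x|_{(k)}\le4^mH_m(x)+\log(2d/k)\le4^mH_m(x)+\lambda_k^2,
\]
so $|x|_{(k)}/\lambda_k\le H_m(x)+2$. Choose $m_0$ with $2^{m_0+1}>\lambda_1$. Put $F_{m_0+1}=0$ and, recursively, $F_m=2^{-m}\log(e^{2^mH_m}+e^{2^mF_{m+1}})$. Then $F_0$ has type $(1,3)$, $F_0(0)\le2\log2$, and
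\[
x^\top\bb\le\rho(\bb)\max_k\frac{|x|_{(k)}}{\lambda_k}\le\rho(\bb)\,(2+F_0(x)).
\]
Hence $F(z)=\log(e^{y/\sigma}+e^{-y/\sigma}+e^{2+F_0(x)})$ has type $(1,4)$ and dominates $\ip{v}{z}$ for $v\in\V$. Take $\Psi(z)=4F(z/4)$, and note that $\Psi(0)\le4\log(2+4e^2)<14$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
If $1/r-1/s>1/2$, replace $s$ by the smaller number $2r/(2-r)$. This changes neither $\theta$ nor $\Lambda$. So assume $\theta=1/r-1/s\le1/2$. Let
\[
K:=\kappa\Lambda+\log(C_0/\alpha),
\]
where $C_0\ge1$ will depend only on $r,s$. Since $\kappa\Lambda\ge1$, it suffices to prove \eqref{eq:equiv} with $\delta=CM\min\{1,K/n\}^\theta$, and its reverse for bounded data. If $K\ge n$, both follow from Assumption \ref{ass}(i). Assume $K<n$.

\textbf{Step 1.} Put $T=M(n/K)^{1/s}\ge M$ and $\bar\bZ=T^{-1}\bZ\one\{\|\bZ\|_*\le T\}$. Define
\[
t_i=\ip{v}{\bar\bZ_i},\qquad N(v)=\|t\|_r=\Big(\sum_i|t_i|^r\Big)^{1/r},\qquad \bar N(v)=\big(n\,\E|t_1|^r\big)^{1/r}.
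\]
For $s<\infty$, the $L^r$-norm of $\|\bZ\|_*\one\{\|\bZ\|_*>T\}$ is at most $(M^sT^{r-s})^{1/r}=M(K/n)^\theta$. Therefore
\[
N_\P(v)-N_{\P_n}(v)\le Tn^{-1/r}\big(\bar N(v)-N(v)\big)+M(K/n)^\theta.
\]
If $\|\bZ\|_*\le M$ almost surely, nothing is discarded and $N_\P-N_{\P_n}=Tn^{-1/r}(\bar N-N)$. As $Tn^{-1/r}K^{1/r}=M(K/n)^\theta$, both assertions follow once we show
\begin{equation}\label{eq:goal}
\Pr\Big(\sup_{\V}|N-\bar N|>CK^{1/r}\Big)\le Ce^{-K},
\end{equation}
with constants that do not depend on $C_0$.

\textbf{Step 2.} Define $t'$ and $N'$ from an independent copy of the sample. The law of $\bar\bZ$ is in $\mathcal P_s((K/n)^{1/s})$. So Lemma \ref{lem:one} gives $\E|N'(v)-\bar N(v)|\le2K^{1/s}\le2K^{1/r}$ for each $v$. Condition on the first sample and apply Markov's inequality at a nearly maximizing $v$. This yields, for $y>0$,
\[
\Pr\Big(\sup_\V|N-\bar N|>y+4K^{1/r}\Big)\le2\Pr\Big(\sup_\V|N-N'|>y\Big).
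\]
Exchange the $i$th observations of the two samples whenever $\epsilon_i=-1$. The resulting pair $(N_\epsilon,N'_\epsilon)$ has the law of $(N,N')$. It satisfies
\[
N_\epsilon^r-N_\epsilon'^{\,r}=\sum_i\epsilon_i\big(|t_i|^r-|t_i'|^r\big),\qquad
\max\{N_\epsilon,N_\epsilon'\}^r\ge\tfrac12\max\{\|t\|_r,\|t'\|_r\}^r.
\]
Since $|a-b|\le|a^r-b^r|/\max\{a,b\}^{r-1}$ for $a,b\ge0$, we obtain
\begin{equation}\label{eq:S}
\sup_\V|N_\epsilon-N'_\epsilon|\le2(S+S'),\qquad S:=\sup_{v\in\V}\frac{\big|\sum_i\epsilon_i|t_i|^r\big|}{\|t\|_r^{r-1}},
\end{equation}
where $S'$ is defined in the same way from $t'$.

\textbf{Step 3.} If $s<\infty$, the variables $\|\bar\bZ_i\|_*^s$ lie in $[0,1]$ and their means sum to at most $K$. By Chernoff's bound, their sum exceeds $3K$ with probability at most $e^{(e-1)K-3K}\le e^{-K}$. Now apply Lemma \ref{lem:fixed} to $S$ and $S'$, conditionally on the samples. This proves \eqref{eq:goal}. \qed

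\subsection{Proof of Theorem \ref{thm:local}}
Adding $0$ to $V$ does not change $\mathcal E$. By symmetry we may then drop the absolute value, at the cost of a factor two.

Put $x_i=z_i/a_i$ and $u_i=\ip{v}{x_i}\in[-1,1]$. Define $\tau_{i0}$ by $a_i^{2r}\tau_{i0}^{2r-2}=\nu_i$, and let $\tau_{ij}=2^j\tau_{i0}$. For the finitely many $j\ge0$ with $\tau_{ij}<1$, set
\[
\phi_{ij}(u)=a_i^r\big(\min\{|u|,2\tau_{ij}\}^r-\min\{|u|,\tau_{ij}\}^r\big),\qquad\psi_i=\sum_j\phi_{ij}.
\]
Then $|\ip{v}{z_i}|^r=a_i^r\min\{|u_i|,\tau_{i0}\}^r+\psi_i(u_i)$. The first term is an $r\sqrt{\nu_i}$-Lipschitz function of $u_i$. By Lemma \ref{lem:con} and \eqref{eq:type}, it contributes at most $r(2\kappa\sum_i\nu_i)^{1/2}$.

For given $u,u'$, at most two of the intervals $[\tau_{ij},2\tau_{ij}]$ are partly traversed between $|u|$ and $|u'|$. The increments of $\phi_{ij}$ over the fully traversed ones form a geometric sequence with ratio $2^r\ge2$. Hence
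\[
|\psi_i(u)-\psi_i(u')|\le4\max_j|\phi_{ij}(u)-\phi_{ij}(u')|.
\]
Applying Lemma \ref{lem:con} to each $i$ in turn,
\[
\E\sup_V\sum_i\epsilon_i\psi_i(u_i)\le4\,\E\sup_V\sum_{i,j}\epsilon_{ij}\phi_{ij}(u_i).
\]

The function $\phi_{ij}$ vanishes on $[-\tau_{ij},\tau_{ij}]$. It is Lipschitz with constant $h_{ij}=r2^{(j+1)(r-1)}\sqrt{\nu_i}$ and is bounded by $h_{ij}\tau_{ij}$. Put $\nu_{ij}=2^{-j}\nu_i$, so that $\log(e+h_{ij}^2/\nu_{ij})\le C(j+1)$. If $|u_i|>\tau_{ij}/2$, then $4^{j(r-1)}\nu_i\le4^{r-1}m_i(v)$. Summing a geometric series,
\[
\sum_jh_{ij}^2\log\Big(e+\frac{h_{ij}^2}{\nu_{ij}}\Big)\one\{|u_i|>\tau_{ij}/2\}\le Cm_i(v)\log\Big(e+\frac{m_i(v)}{\nu_i}\Big).
\]
For $\eta>0$, apply Lemma \ref{lem:key} to the functions $\eta\phi_{ij}$ with constants $\eta h_{ij}$ and weights $\eta^2\nu_{ij}$. This gives
\[
\eta\,\E\sup_V\sum_{i,j}\epsilon_{ij}\phi_{ij}(u_i)\le\kappa+1+C\eta^2\mathcal E.
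\]
Take $\eta=\sqrt{\kappa/\mathcal E}$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
By scaling, assume $M=1$. All examples have $Y=0$. Put $u=\log(1/\alpha)>\log4$ and $\langle a\rangle=\min\{1,a/n\}$, and define
\[
\Delta:=\sup_{\rho(\bb)\le1}\big(L_\P(\bb)-L_{\P_n}(\bb)\big).
\]
Testing \eqref{eq:oos} at $\sigma\bb$ shows that $\delta_n^*\ge y/2$ whenever $\Pr(\Delta\ge y)>\alpha$. It suffices to bound $\delta_n^*$ below by $c\langle u\rangle^\theta$ and, separately, by $c\langle\kappa\rangle^\theta$ or $c\langle\kappa\Lambda\rangle^\theta$.

We use three elementary facts. First, $1-q\ge4^{-q}$ for $0\le q\le1/2$. Second, the SLOPE weights satisfy
\begin{equation}\label{eq:slope}
\frac1k\sum_{l\le k}\lambda_l\le\sqrt{1+\log(ed/k)},
\end{equation}
by Jensen's inequality and $k!\ge(k/e)^k$. Third, the mean $\bar B$ of $n$ fair Bernoulli variables satisfies
\begin{equation}\label{eq:bin}
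\Pr\big(\bar B\le1/2-c\sqrt{b/n}\big)\ge4^{-b}\qquad\text{for integers }1\le b\le n.
\end{equation}
Indeed, a sum of $k$ signs is positive with probability at least $1/4$. By the central limit theorem, there is thus an absolute $c$ such that it exceeds $c\sqrt k$ with probability at least $1/4$ for every $k$. Apply this to $b$ blocks of size at least $n/(2b)$.

\textbf{Step 1: the confidence level.} There are $x_0$ and $\bb_0$ with $\|(x_0,0)\|_*=\rho(\bb_0)=1$ and $x_0^\top\bb_0\ge1/\sqrt2$. For groups use a coordinate vector; for SLOPE use constant vectors and \eqref{eq:slope}. Let $\bX=\pi^{-1/s}Bx_0$, where $B$ is Bernoulli with mean $\pi$.

If $\pi=\langle u\rangle/2$, then all observations vanish with probability at least $4^{-u/2}>\alpha$. On this event $\Delta\ge c\langle u\rangle^{1/r-1/s}$. If $\pi=1/2$, apply \eqref{eq:bin} with the largest $b\le n$ such that $4^{-b}>\alpha$. Since the derivative of $a\mapsto a^{1/r}$ is at least $1/r$ on $(0,1]$, we get $\Delta\ge c\langle u\rangle^{1/2}$ with probability greater than $\alpha$. Together, $\delta_n^*\ge c\langle u\rangle^\theta$.

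This proves the first assertion for SLOPE and for $G<16$. It also proves the second assertion when $d<16$ or $n<16$.

\textbf{Step 2: the term $\kappa$, for $G\ge16$.} Choose one coordinate in each group and set the others to zero. If the chosen coordinates are independent fair Bernoulli variables, use \eqref{eq:bin} with $b=\min\{n,\lfloor\log_4G\rfloor\}$. It gives $\Delta\ge c\langle\kappa\rangle^{1/2}$ with probability at least $1-(1-1/G)^G>1/2$.

Alternatively, let $m=\lfloor\log_2G\rfloor$, and let $2^m$ of the chosen coordinates carry the vector $\pi^{-1/s}\xi$ of Lemma \ref{lem:sub}, the rest being zero. With probability at least $3/8$,
\begin{equation}\label{eq:had}
\Delta\ge\pi^{1/r-1/s}\,2^{-j/r},\qquad\pi=\langle2^jjm/128\rangle.
\end{equation}
For $j=1$ this is at least $c\langle\kappa\rangle^{1/r-1/s}$. The first assertion follows.

\textbf{Step 3: the factor $\Lambda$.} Let $s=\infty$, $r\ge2$ and $d,n\ge16$.

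For the $\ell_1$ penalty, use \eqref{eq:had} with $j=\max\{1,\min\{\lfloor m/4\rfloor,\lfloor\log_4(n/m)\rfloor\}\}$. Then $jm\ge c\kappa\Lambda$, and $2^{-j}\ge jm/n$ if $j\ge2$. So $\Delta^r\ge\min\{2^{-j},jm/(128n)\}\ge c\langle\kappa\Lambda\rangle$.

For the $\ell_2$ penalty, let $b=\min\{d,\lfloor\sqrt n\rfloor\}$ and $q=(\log b)/(2n)$. Let $\bX$ equal each of the first $b$ coordinate vectors with probability $q$, and zero otherwise. The number $U$ of these vectors missed by the sample satisfies $\E U\ge b\,4^{-qn}\ge1$ and $\E U^2\le\E U+(\E U)^2$. So $U>0$ with probability at least $1/2$, and then $\Delta^r\ge q\ge c\Lambda/n$.

For SLOPE with $r=2$, let $j=\lfloor\log_{16}\min\{d,n\}\rfloor\ge c\Lambda$ and $m=4j$. Form $\bX$ by repeating each coordinate of $\xi$ exactly $k=\lfloor d/2^m\rfloor$ times and padding with zeros. Spread each coefficient from Lemma \ref{lem:sub} evenly over the $k$ copies. By the triangle inequality and \eqref{eq:slope}, the resulting vector has penalty at most $C\sqrt j$. Since $n\ge2^jj^2$, with probability at least $3/8$ we have $\Delta^2\ge c\min\{2^{-j},j^2/n\}/j=cj/n$. \qed

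\subsection{Proof of Corollary \ref{cor}}
On the event of Theorem \ref{thm:main}, for every $\bb$,
\[
L_\P(\widehat{\bb})\le L_{\P_n}(\widehat{\bb})+\delta_n(\sigma+\rho(\widehat{\bb}))\le L_{\P_n}(\bb)+\delta_n(\sigma+\rho(\bb)).
\]
Bound $L_{\P_n}(\bb)$ by Lemma \ref{lem:one} and Markov's inequality or, if $s=\infty$, by the last assertion of Theorem \ref{thm:main}. \qed

\section{Auxiliary Results}\label{app:aux}

Adding one sign at a time, Assumption \ref{ass}(iii) gives
\begin{equation}\label{eq:smooth}
\E\,\Psi\Big(w+\sum_i\epsilon_iz_i\Big)\le\Psi(w)+\frac12\sum_i\|z_i\|_*^2.
\end{equation}
Take $w=0$, replace $z_i$ by $\eta z_i$, use (ii) and optimize over $\eta>0$. This gives
\begin{equation}\label{eq:type}
\E\sup_{v\in\V}\sum_i\epsilon_i\ip{v}{z_i}\le\Big(2\kappa\sum_i\|z_i\|_*^2\Big)^{1/2}.
\end{equation}

\begin{lemma}[{cf.\ \cite{LT,Mau}}]\label{lem:con}
Let $F,\psi,\phi_1,\dots,\phi_J$ be bounded functions on a set $V$, with $|\psi(v)-\psi(v')|\le\max_j|\phi_j(v)-\phi_j(v')|$ for all $v,v'$. Then
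\[
\E\sup_V(F+\epsilon\psi)\le\E\sup_V\Big(F+\sum_j\epsilon_j\phi_j\Big).
\]
\end{lemma}
\begin{proof}
Twice the left side equals $\sup_{v,v'}[F(v)+F(v')+\psi(v)-\psi(v')]$. As $\max_j|c_j|\le\E|\sum_j\epsilon_jc_j|$, this is at most
\[
\E\sup_{v,v'}\Big[F(v)+F(v')+\Big|\sum_j\epsilon_j\big(\phi_j(v)-\phi_j(v')\big)\Big|\Big].
\]
By the symmetry between $v$ and $v'$, the absolute value can be dropped. What remains is twice the right side.
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:key}
Let $I$ be finite. For $i\in I$ let $\|x_i\|_*\le1$, $h_i,\nu_i>0$ and $\tau_i\in(0,1]$. Let $\phi_i:\R\to\R$ be $h_i$-Lipschitz, zero on $[-\tau_i,\tau_i]$, and bounded in absolute value by $h_i\tau_i$. Write $u_i=\ip{v}{x_i}$ and $\ell_i=\log(e+h_i^2/\nu_i)$. Then, for an absolute constant $C$,
\[
\E\sup_{v\in\V}\sum_{i\in I}\Big(\epsilon_i\phi_i(u_i)-Ch_i^2\ell_i\one\{|u_i|>\tau_i/2\}\Big)\le\kappa+1+C\sum_{i\in I}\nu_i.
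\]
\end{lemma}

\begin{proof}
We proceed in stages $k=0,1,\dots$. At each stage we predict $v$ by a gradient of $\Psi$, and we apply the contraction principle only to those $i$ for which $|u_i|$ is predicted to be large.

\textbf{Step 1: parameters.} Let $c_0=\inf_{j\ge0}2^j/(16(j+2)^2(j+3)^2)\in(0,1)$. Let $k_i$ be the least integer with $y_i:=4^{k_i}\tau_i^2\ge2\ell_i/c_0$. Then $k_i\ge1$ and $1\le y_i\le8\ell_i/c_0$. Call $i$ \emph{due} at stage $k$ if $k\ge k_i$. With $j=\max\{k-k_i,0\}$, define
\[
q_{i,k}=4^jy_ih_i^2,\qquad\tau_{i,k}=\tau_i\Big(1-\frac1{j+2}\Big),\qquad p_{i,k}(u)=q_{i,k}\one\{|u|>\tau_{i,k}\}.
\]
If $i$ is not due at stage $k$, then $p_{i,k+1}=p_{i,k}$. If it is due, then $q_{i,k}=4^kh_i^2\tau_i^2\ge h_i^2$, and we set
\[
g_{i,k}=\frac{\tau_{i,k+1}-\tau_{i,k}}2=\frac{\tau_i}{2(j+2)(j+3)},\qquad\omega_{i,k}=4q_{i,k}\exp\big(-4^kg_{i,k}^2/4\big).
\]
Let $\Omega_k$ be the sum of $\omega_{i,k}$ over all due $i$. With $a=c_0y_i2^j\ge2^{j+1}\ell_i$, we have $4^kg_{i,k}^2/4\ge a$ and $4^jy_i\le a^2/c_0^2$. Thus $\omega_{i,k}\le Ch_i^2a^2e^{-a}\le Ch_i^2e^{-2^j\ell_i}$. Since $\ell_i\ge1$ and $h_i^2e^{-\ell_i}\le\nu_i$,
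\begin{equation}\label{eq:Omega}
\sum_{k\ge0}\Omega_k\le C\sum_i\nu_i.
\end{equation}

\textbf{Step 2: the recursion.} For a random variable $X$ write $\mathcal L_b(X)=b^{-1}\log\E e^{bX}$. This is nondecreasing in $b>0$ and at least $\E X$. For $U\subseteq I$ and $w\in\R^D$, set
\[
\Phi_k(U,w)=\mathcal L_{4^k}\Big(\sup_{v\in\V}\Big[\sum_{i\in U}\big(\epsilon_i\phi_i(u_i)-p_{i,k}(u_i)\big)+\ip{v}{w}\Big]\Big),\qquad
\Delta_k=\sup_{U,w}\big[\Phi_k(U,w)-\Psi(w)\big].
\]
By Assumption \ref{ass}(ii), $-\kappa\le\Delta_k\le\sum_ih_i\tau_i$. For large $k$ we have $p_{i,k}\ge|\phi_i|$ for all $i$, so $\Delta_k\le0$. We claim that
\begin{equation}\label{eq:rec}
\Delta_k\le\Delta_{k+1}+3\Omega_k+4^{-k}\log2.
\end{equation}
Together with \eqref{eq:Omega}, this gives $\Phi_0(I,0)\le\kappa+1+C\sum_i\nu_i$. The lemma follows, because $p_{i,0}(u)\le Ch_i^2\ell_i\one\{|u|>\tau_i/2\}$.

To prove \eqref{eq:rec}, fix $k,U,w$ and write $b=4^k$. Let $X(v)$ be the expression in square brackets in the definition of $\Phi_k(U,w)$. Put $\hat v=\nabla\Psi(w)$ and $e_i=\ip{v-\hat v}{x_i}$, and define the deterministic set
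\[
A=\Big\{v\in\V:\sum_{i\text{ due}}\omega_{i,k}\,e^{be_i^2/4}\le3\Omega_k\Big\}.
\]

\textbf{Step 3: badly predicted $v$.} Suppose $A\ne\V$, so that $\Omega_k>0$. Let $\zeta\sim N(0,1/(2b))$ be independent of the signs. Then $\E e^{b\zeta e_i}=e^{be_i^2/4}$ and $\E e^{b\zeta^2/2}=\sqrt2$. For $v\notin A$,
\[
e^{bX(v)}\le\frac1{3\Omega_k}\sum_{i\text{ due}}\omega_{i,k}\,\E_\zeta\exp\Big(b\big[X(v)+\ip{v}{\zeta x_i}-\zeta\ip{\hat v}{x_i}\big]\Big).
\]
Take the supremum over $v$ inside $\E_\zeta$, and then average over the signs. The square bracket is replaced by
\[
\Phi_k(U,w+\zeta x_i)-\zeta\ip{\hat v}{x_i}\le\Delta_k+\Psi(w+\zeta x_i)-\zeta\ip{\hat v}{x_i}\le\Delta_k+\Psi(w)+\zeta^2/2,
\]
where we used Assumption \ref{ass}(iii). Since $\sqrt2/3<1/2$,
\begin{equation}\label{eq:bad}
\E\sup_{v\in\V\setminus A}e^{bX(v)}\le\tfrac12\,e^{b(\Delta_k+\Psi(w))}.
\end{equation}

\textbf{Step 4: well predicted $v$.} Let $R$ be the set of due $i\in U$ with $|\ip{\hat v}{x_i}|>\tau_{i,k}+g_{i,k}$. Consider a due $i\in U$ with $|e_i|<g_{i,k}$. If $i\in R$, then $p_{i,k}(u_i)=q_{i,k}$. If $i\notin R$, then $p_{i,k+1}(u_i)=0$. Hence, for all due $i\in U$,
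\[
-p_{i,k}(u_i)\le4q_{i,k}\one\{|e_i|\ge g_{i,k}\}-\begin{cases}q_{i,k},&i\in R,\\ p_{i,k+1}(u_i),&i\notin R.\end{cases}
\]
Also $4q_{i,k}\one\{|e_i|\ge g_{i,k}\}\le\omega_{i,k}e^{be_i^2/4}$. Put $H(v)=-\sum_{i\in U\setminus R}p_{i,k+1}(u_i)$ and, for $J\subseteq U$,
\[
\Theta(J,w')=\mathcal L_b\Big(\sup_{v\in\V}\Big[\sum_{i\in J}\epsilon_i\phi_i(u_i)+H(v)+\ip{v}{w'}\Big]\Big).
\]
The definition of $A$ now gives
\begin{equation}\label{eq:good1}
\E\sup_{v\in A}e^{bX(v)}\le\exp\Big(b\Big[3\Omega_k-\sum_{i\in R}q_{i,k}+\Theta(U,w)\Big]\Big).
\end{equation}

Next we remove an index $i\in J$ from $\Theta(J,w')$. Fix the other signs. Let $X_\pm$ be the supremum when $\epsilon_i=\pm1$, and let $X'_\pm$ be the same supremum with $\phi_i(u_i)$ replaced by $h_iu_i$. We have $|X_+-X_-|\le2h_i\tau_i$. By Lemma \ref{lem:con}, $X_++X_-\le X'_++X'_-$. As $\cosh a\le e^{a^2/2}$,
\[
\tfrac12\big(e^{bX_+}+e^{bX_-}\big)\le e^{b^2h_i^2\tau_i^2/2}\,e^{b(X_+'+X_-')/2}.
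\]
Averaging over the other signs and using the Cauchy--Schwarz inequality,
\[
\Theta(J,w')\le\tfrac12bh_i^2\tau_i^2+\tfrac12\Theta(J\setminus\{i\},w'+h_ix_i)+\tfrac12\Theta(J\setminus\{i\},w'-h_ix_i).
\]
Apply this to each $i\in R$, recalling that $bh_i^2\tau_i^2=q_{i,k}$. Since $\mathcal L_b\le\mathcal L_{4b}$, we have $\Theta(U\setminus R,w')\le\Phi_{k+1}(U\setminus R,w')\le\Delta_{k+1}+\Psi(w')$ for every $w'$. By \eqref{eq:smooth} and $h_i^2\le q_{i,k}$,
\[
\Theta(U,w)\le\frac12\sum_{i\in R}q_{i,k}+\Delta_{k+1}+\E\,\Psi\Big(w+\sum_{i\in R}\epsilon_ih_ix_i\Big)\le\sum_{i\in R}q_{i,k}+\Delta_{k+1}+\Psi(w).
\]

\textbf{Step 5: conclusion.} Insert the last bound into \eqref{eq:good1} and add \eqref{eq:bad}. This gives
\[
e^{b(\Phi_k(U,w)-\Psi(w))}\le e^{b(\Delta_{k+1}+3\Omega_k)}+\tfrac12e^{b\Delta_k}.
\]
Take the supremum over $U$ and $w$ and rearrange to obtain \eqref{eq:rec}.
\end{proof}

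\begin{lemma}\label{lem:fixed}
Suppose $\theta=1/r-1/s\in(0,1/2]$ and $K\ge\kappa\Lambda$. Let $z_1,\dots,z_n$ satisfy $\|z_i\|_*\le1$ and, if $s<\infty$, $\sum_i\|z_i\|_*^s\le3K$. Define $S$ as in \eqref{eq:S}, with $t_i=\ip{v}{z_i}$. Then $\Pr(S>CK^{1/r})\le Ce^{-K}$.
\end{lemma}

\begin{proof}
Discard any $z_i$ that is zero. We use the concentration inequality for convex Lipschitz functions \cite[Theorem 6.10]{BLM} in the following form. If $T\subset\R^n$, $\varsigma=\sup_{a\in T}\|a\|_2$ and $W=\sup_{a\in T}|\sum_i\epsilon_ia_i|$, then
\begin{equation}\label{eq:conc}
\Pr(W>\E W+y)\le e^{-y^2/(8\varsigma^2)}\qquad(y>0).
\end{equation}
If $r=1$, then $s\le2$ and $\sum_i\|z_i\|_*^2\le3K$. Lemma \ref{lem:con} and \eqref{eq:type} give $\E S\le CK$, and \eqref{eq:conc} applies with $\varsigma^2\le3K$. From now on let $r>1$.

\textbf{Step 1: shells.} The vectors $v$ with $\|t\|_r\le K^{1/r}$ contribute at most $K^{1/r}$ to $S$. For $j\ge1$, let $R_j=2^jK^{1/r}$ and $V_j=\{v\in\V:R_j/2<\|t\|_r\le R_j\}$. Define
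\[
S_j=R_j^{1-r}\sup_{V_j}\Big|\sum_i\epsilon_i|t_i|^r\Big|,\qquad\varsigma_j^2=R_j^{2-2r}\sup_{V_j}\sum_i|t_i|^{2r},
\]
both being zero if $V_j$ is empty. We will find $\gamma=\gamma(r,s)\in(0,1]$ and $w_j\in[0,1]$ such that
\begin{equation}\label{eq:three}
\E S_j\le CK^{1/r},\qquad\varsigma_j^2\le CK^{2/r-1}w_j^\gamma,\qquad\sum_jw_j\le Ce^{2K}.
\end{equation}
This suffices. Indeed, for a large enough $C$ and $w_j>0$, \eqref{eq:conc} gives
\[
\Pr(S_j>CK^{1/r})\le\exp\big(-(3+1/\gamma)Kw_j^{-\gamma}\big)\le w_je^{-3K},
\]
while $S_j=0$ if $w_j=0$. Now sum over $j$ and use $S\le\max\{K^{1/r},2^{r-1}\sup_jS_j\}$.

\textbf{Step 2: the case $s<\infty$.} Write $a_i=\|z_i\|_*$, $\pi_i=a_i^s$ and $\mu=2^j$. For $v\in V_j$ put
\[
f_i=\frac{|t_i|^r}{\mu^r\pi_i},\qquad b_i=\mu\pi_i^\theta.
\]
Then $\sum_i\pi_i(1+f_i)\le4K$. Also $f_i\le b_i^{-r}$, because $|t_i|\le a_i$.

Apply Theorem \ref{thm:local} with $\nu_i=\mu^{2r-2}\pi_i$. We have $m_i/\nu_i=\pi_i^{1-2\theta}f_i^{2-2/r}$. This is at most one if $f_i\le1$. If $f_i>1$, then $\pi_i\le f_i^{-1/(r\theta)}$ gives $m_i/\nu_i\le f_i^{2-1/(r\theta)}$. The last exponent is less than one, since $r\theta=1-r/s<1$. In both cases,
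\[
m_i\log(e+m_i/\nu_i)\le C\nu_i(1+f_i).
\]
So $\mathcal E\le C\mu^{2r-2}K$, and $\E S_j\le CK(\mu/R_j)^{r-1}=CK^{1/r}$.

For the variance, note that $|t_i|^{2r}=\mu^{2r-2}\pi_i\cdot\mu^2\pi_if_i^2$. Since $\theta\le1/2$, we have $\mu^2\pi_i\le\min\{b_i^2,b_i^{1/\theta}\}$. Choose $\gamma\in(0,1)$ with $r(1+\gamma)<1/\theta$. Using $f_i\le b_i^{-r}$,
\[
\mu^2\pi_if_i^2\le b_i^{2-2r}\quad\text{if }b_i\ge1,\qquad\mu^2\pi_if_i^2\le b_i^{1/\theta-r(1+\gamma)}f_i^{1-\gamma}\quad\text{if }b_i\le1.
\]
Thus $\mu^2\pi_if_i^2\le g(b_i)(1+f_i)^{1-\gamma}$, where $g(b)=\min\{b,1/b\}^c$ for some $c>0$. H\"older's inequality yields
\[
\varsigma_j^2\le4K^{2/r-1}w_j^\gamma,\qquad w_j:=\frac1{4K}\sum_i\pi_i\,g(2^j\pi_i^\theta)^{1/\gamma}\le1.
\]
Finally $\sum_jw_j\le C$, because $\sum_jg(2^jb)^{1/\gamma}\le C$ uniformly in $b>0$.

\textbf{Step 3: the case $s=\infty$.} Now $r\ge2$. Take $a_i=1$, so that $m_i\le|t_i|^r\le1$. We have two choices of weights with $\sum_i\nu_i\le R_j^r$.

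The first is $\nu_i=R_j^r/n$, for which $m_i/\nu_i\le n/\kappa$. For the second, take an Auerbach basis $(E_l)$ of the subspace $\{t:v\in\R^D\}$ of $\ell_r^n$. It consists of at most $D$ unit vectors, and every $t$ has coefficients bounded by $\|t\|_r$. Then $\nu_i=R_j^rD^{-r}(\sum_l|E_{l,i}|)^r$ gives $m_i/\nu_i\le D^r$ on $V_j$. With the better choice, $\mathcal E\le C\Lambda R_j^r$. Hence
\[
\E S_j\le C\sqrt K\,R_j^{1-r/2}\le CK^{1/r},\qquad\varsigma_j^2\le R_j^{2-r}=K^{2/r-1}2^{-j(r-2)}.
\]
If $r>2$, then \eqref{eq:three} holds with $w_j=2^{-j}$ and $\gamma=\min\{1,r-2\}$.

If $r=2$, take $\gamma=1$ and $w_j=\varsigma_j^2\le1$. As $\|t\|_2\le\sqrt n$, at most $C(e+n/\kappa)$ shells are nonempty, which bounds $\sum_jw_j$. For a bound in terms of $D$, let $\|\cdot\|$ be the norm dual to $\|\cdot\|_*$. John's theorem gives a Euclidean norm with $|v|\le\|v\|\le\sqrt D|v|$. Choose an orthonormal basis for it whose images $E_l$ under $v\mapsto t$ are orthogonal in $\ell_2^n$, and put $s_l=\|E_l\|_2$. Then $\|E_l\|_\infty\le\sqrt D$, so $\|E_l\|_4\le D^{1/4}s_l^{1/2}$. The $l$th coefficient of $v\in V_j$ is at most $\min\{1,R_j/s_l\}$ in absolute value. Therefore
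\[
\varsigma_j^{1/2}=R_j^{-1/2}\sup_{V_j}\|t\|_4\le D^{1/4}\sum_{l:\,s_l>0}\min\{s_l/R_j,\ R_j/s_l\}^{1/2}.
\]
Summing over $j$ gives $\sum_jw_j\le\sum_j\varsigma_j^{1/2}\le CD^{5/4}$. The two bounds together give $\sum_jw_j\le Ce^{2\Lambda}\le Ce^{2K}$.
\end{proof}

\begin{lemma}\label{lem:one}
If $\P\in\mathcal P_s(M)$ and $v\in\V$, then $\E|N_{\P_n}(v)-N_\P(v)|\le2Mn^{-\theta}$.
\end{lemma}
\begin{proof}
Let $\xi=|\ip{v}{\bZ}|^r$ and $p=1/(1-\theta)\in(1,2]$. Since $\xi\le|\ip{v}{\bZ}|^{r-1}\|\bZ\|_*$ and $1/p\ge(r-1)/r+1/s$, H\"older's inequality gives $\|\xi\|_{L^p}\le N_\P(v)^{r-1}M$. By symmetrization,
\[
\E\Big|\frac1n\sum_i\xi_i-\E\xi\Big|\le\frac2n\,\E\Big(\sum_i\xi_i^2\Big)^{1/2}\le\frac2n\,\E\Big(\sum_i\xi_i^p\Big)^{1/p}\le2n^{-\theta}\|\xi\|_{L^p}.
\]
Conclude with $|a-b|\le|a^r-b^r|/b^{r-1}$. The case $N_\P(v)=0$ is trivial.
\end{proof}

The last lemma adapts the construction of \cite{BLLMR}.

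\begin{lemma}\label{lem:sub}
Let $j,m$ be integers with $1\le j\le m/4$, and let $\pi=\min\{1,2^jjm/(128n)\}$. Let $B$ be Bernoulli with mean $\pi$, let $W$ be independent of $B$ and uniform on $\mathbb F_2^m$, and put $\xi=(B(-1)^{a\cdot W})_{a\in\mathbb F_2^m}$. Draw $n$ independent copies of $\xi$. With probability at least $3/8$, there is a vector $\bb$ with $\|\bb\|_1=1$ such that $\xi^\top\bb$ is the indicator of an event of probability $\pi2^{-j}$ and vanishes at all $n$ observations.
\end{lemma}
\begin{proof}
The indicator of a subspace of codimension $j$ is an average of $2^j$ characters. So it suffices to find such a subspace that contains none of the observations of $W$ with $B=1$. By Markov's inequality, with probability at least $3/4$ the number $N$ of these observations is at most $2^jjm/32$. Condition on such a value of $N$.

Let $U$ count the matrices $A\in\mathbb F_2^{j\times(m-j)}$ whose graph $\{(Aw,w):w\in\mathbb F_2^{m-j}\}$ contains none of the $N$ points. Each graph has measure $q=2^{-j}\le1/2$. If $A-A'$ has rank $j-l$, the two graphs intersect in a set of measure $2^lq^2$. The probability that both are missed, divided by $(1-q)^{2N}$, is then
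\[
\Big(1+\frac{q^2(2^l-1)}{(1-q)^2}\Big)^N\le\exp\big(4Nq^2(2^l-1)\big)\le\exp(4Nql/j)\le e^{lm/8}.
\]
Here we used $2^l-1\le(l/j)2^j$, which follows from convexity. A uniform matrix has rank $j-l$ with probability at most $2^{jl}2^{-l(m-j)}\le2^{-lm/2}$, by a union bound over $l$ independent vectors in its left kernel. As $m\ge4$,
\[
\frac{\E U^2}{(\E U)^2}\le\sum_{l\ge0}\big(2^{-1/2}e^{1/8}\big)^{lm}\le2.
\]
Hence $U>0$ with conditional probability at least $1/2$.
\end{proof}

\end{document}
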